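\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=.9in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}
\theoremstyle{definition}
\newtheorem*{MNConj}{McKay--Navarro Conjecture}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\irr}{\mathrm{Irr}}
\newcommand{\norm}{\mathrm{N}}
\newcommand{\cen}{\mathrm{C}}
\newcommand{\zen}{\mathrm{Z}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\type}[1]{\mathsf{#1}}
\newcommand{\galh}{\mathcal{H}}
\newcommand{\alt}{\mathfrak{A}}
\newcommand{\sym}{\mathfrak{S}}
\DeclareMathOperator{\SL}{SL}
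\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}

\title[Inductive McKay--Navarro Conditions: a Short Proof]{A Short Proof of the Inductive McKay--Navarro Conditions for the Prime 2 and Some Groups of Lie Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Navarro's Galois-theoretic refinement of the McKay conjecture has been reduced to inductive conditions on finite simple groups. Ruhstorfer and Schaeffer Fry verified these conditions at the prime $2$ for untwisted groups of Lie type in odd characteristic that have no graph automorphisms. We give a short proof of their theorem, with the normalizer of a Sylow $2$-subgroup as the local subgroup. The bijection is obtained by counting, and the extensions of the odd-degree characters are singled out by a uniqueness property. This removes both the explicit McKay bijections and the Harish-Chandra theory of disconnected groups from the argument.

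\vspace{0.25cm}
\noindent \textit{Mathematics Classification Number:} 20C15, 20C33

\noindent \textit{Keywords:} McKay--Navarro conjecture, inductive conditions, odd-degree characters, Sylow normalizers, groups of Lie type
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, $\ell$ a prime and $P$ a Sylow $\ell$-subgroup of $G$. The McKay conjecture compares the set $\irr_{\ell'}(G)$ of irreducible characters of degree prime to $\ell$ with the set $\irr_{\ell'}(\norm_G(P))$, and asserts that they have the same size. Navarro proposed that the comparison extends to character values. Let $\galh_\ell\leq\mathrm{Gal}(\Q^{\mathrm{ab}}/\Q)$ consist of the automorphisms that act on the roots of unity of order prime to $\ell$ as an integral power of $\xi\mapsto\xi^\ell$.

\begin{MNConj}[\cite{Nav04}]
The actions of $\galh_\ell$ on $\irr_{\ell'}(G)$ and on $\irr_{\ell'}(\norm_G(P))$ are permutation isomorphic.
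\end{MNConj}

The McKay conjecture was reduced to simple groups in \cite{IMN07}, and Malle and Sp\"ath \cite{MS16} proved it for $\ell=2$. For the refinement, the reduction is due to Navarro, Sp\"ath and Vallejo \cite{NSV20}. Their inductive conditions ask for an equivariant bijection, and for control over how Galois automorphisms act on extensions of corresponding characters. Ruhstorfer and Schaeffer Fry verified the conditions at $\ell=2$ for the groups listed below in \cite{RSF22}, and used this in their proof of the conjecture for that prime \cite{RSF25}. Our purpose is to give a simpler proof of the main theorem of \cite{RSF22}.

\begin{thml}\label{thm:main}
Let $q$ be a power of an odd prime $p$, and let $S$ be one of the simple groups
\[
\PSp_{2n}(q)\ (n\geq1),\quad \type{B}_n(q)\ (n\geq3,\ (n,q)\neq(3,3)),\quad \type{G}_2(q)\ (p\neq3),\quad \type{F}_4(q),\quad \type{E}_7(q),\quad \type{E}_8(q).
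\]
Then $S$ satisfies the inductive McKay--Navarro conditions \cite[Definition 3.1]{NSV20} for $\ell=2$. The local subgroup can be taken to be the normalizer of a Sylow $2$-subgroup.
\end{thml}

The proof in \cite{RSF22} starts from explicit McKay bijections, whose Galois equivariance is the subject of \cite{SF22}. It then follows the extensions of odd-degree characters through a Harish-Chandra theory for disconnected groups, with cases depending on the congruence class of $q$, on the rank and on the Harish-Chandra series. We replace all of this by three observations. First, an odd-degree character of $S$ has a distinguished extension to its stabilizer in $\aut(S)$, for reasons unrelated to Lie theory. Second, for $P$ a Sylow $2$-subgroup of $S$, the field automorphisms form a direct factor of $\norm_{\aut(S)}(P)/P'$, so that the local extensions can be written down. Third, the numerical McKay equality for three groups between $S$ and $\aut(S)$ already determines how $\aut(S)$ permutes $\irr_{2'}(S)$.

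Apart from standard facts, we quote three results: Kondrat'ev's determination of the index $|\norm_S(P):P|$ (Theorem \ref{thm:kon}), a bound on the fields of values of the odd-degree characters of $S$ (Theorem \ref{thm:fields}), and the McKay equality for $\ell=2$ (Theorem \ref{thm:mckay}). The last two are substantial, but both precede \cite{RSF22}, which relies on them in stronger forms. Neither statement mentions automorphisms of $S$ or extensions of characters. No result of \cite{RSF22} or \cite{RSF25} is used.

The closest earlier argument is \cite[Proposition 2.1]{RSF25}, where alternating and sporadic groups are handled through Sylow normalizers, the elementary abelian quotient $P/P'$ and determinants. Our Lemma \ref{lem:global} combines the classical determinantal extension with a twisted form of a known uniqueness argument for odd index; see \cite{NT08} for real characters and \cite{SF16} for characters fixed by $\sigma$ (defined below). The twisted torus in Section \ref{sec:local} is that of \cite[Section 3.A]{MS16}, and the Sylow normalizers of symplectic groups go back to \cite{CF64}. The exponent of $P/P'$ was studied in \cite{NT19}. Power maps on conjugacy classes, as in Lemma \ref{lem:power}, are used for a similar purpose in \cite{SFT23}. The group $\PSL_2(9)$ was first treated in \cite{Joh22}. Groups of type $\type{C}$ are also the subject of the recent preprint \cite{Ruh26}, whose text was not available to us.

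Section \ref{sec:ext} recalls the inductive conditions and proves the extension lemma. Section \ref{sec:local} describes the Sylow normalizer, and Section \ref{sec:bij} produces the bijection. Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}.

\subsection{Notation}
From now on $\ell=2$ and $\galh:=\galh_2$. Let $\sigma\in\galh$ be the automorphism that squares the roots of unity of odd order and fixes those of $2$-power order. We write $\zeta_m$ for a primitive $m$th root of unity, and put $\kappa(Y):=|\irr_{2'}(Y)|$ for a finite group $Y$. Subscripts denote stabilizers. If $Y\lhd H$ and $\theta\in\irr(Y)$, a \emph{stable extension of $\theta$ in $H$} is an extension of $\theta$ to $H_\theta$ that is fixed by $(H\times\galh)_\theta$.

\section{Stable Extensions and the Inductive Conditions}\label{sec:ext}

Let $X$ be the universal covering group of a nonabelian simple group, let $P_X$ be a Sylow $2$-subgroup of $X$, and put $M:=\norm_X(P_X)$ and $\Gamma:=\aut(X)_{P_X}$. With $M$ as the local subgroup, \cite[Definition 3.1]{NSV20} asks for a $\Gamma\times\galh$-equivariant bijection $\Omega\colon\irr_{2'}(X)\to\irr_{2'}(M)$ such that, for every $\chi$ and $\psi=\Omega(\chi)$,
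\begin{equation}\label{eq:triples}
(X\rtimes\Gamma_{\chi^\galh},X,\chi)_\galh\geqslant_c(M\rtimes\Gamma_{\chi^\galh},M,\psi)_\galh .
\end{equation}
Here $\chi^\galh$ is the $\galh$-orbit of $\chi$, and the relation is that of \cite[Definition 1.5]{NSV20}.

Parts (i) and (ii) of that definition concern only the groups and the stabilizers. They hold because $\Omega$ is equivariant and $C:=\cen_{X\rtimes\Gamma}(X)$ lies in $M\rtimes\Gamma_\chi$. Part (iii) asks for projective representations $\mathcal P$ of $X\rtimes\Gamma_\chi$ and $\mathcal P'$ of $M\rtimes\Gamma_\chi$ over $\Q^{\mathrm{ab}}$, associated with $\chi$ and $\psi$. Their factor sets must take roots of unity as values and agree on $M\rtimes\Gamma_\chi$, and they must give the same scalars on $C$. For $a\in((M\rtimes\Gamma)\times\galh)_\chi$, there are unique functions $\mu_a$ and $\mu'_a$, constant on the cosets of $X$ and of $M$ and equal to $1$ at the identity, such that $\mathcal P^a$ is similar to $\mu_a\mathcal P$ and $\mathcal P'^a$ is similar to $\mu'_a\mathcal P'$. Part (iv) asks that they agree on $M\rtimes\Gamma_\chi$.

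\begin{lemma}\label{lem:criterion}
Let $\Omega$ be an equivariant bijection as above. If $\chi$ and $\psi=\Omega(\chi)$ have stable extensions in $X\rtimes\Gamma$ and $M\rtimes\Gamma$ that lie over the same linear character of $C$, then \eqref{eq:triples} holds.
\end{lemma}

\begin{proof}
Let $\mathcal P$ and $\mathcal P'$ be ordinary representations over $\Q^{\mathrm{ab}}$ affording the two extensions. Their factor sets are trivial, their scalars on $C$ agree, and stability says that $\mu_a=1$ and $\mu'_a=1$.
\end{proof}

The next lemma supplies the extensions on the global side.

\begin{lemma}\label{lem:global}
Let $Y$ be a perfect normal subgroup of a finite group $H$, such that $H/Y$ is abelian with cyclic $2'$-part. If $\chi\in\irr_{2'}(Y)$ and $\chi^\sigma$ is $H$-conjugate to $\chi$, then $\chi$ has a stable extension in $H$.
\end{lemma}

\begin{proof}
Put $U:=(H\times\galh)_\chi$, and let $K/Y$ be the Sylow $2$-subgroup of $H_\chi/Y$. Since $\chi(1)$ is odd and $\det\chi=1$, there is a unique extension $\chi_0$ of $\chi$ to $K$ with $\det\chi_0=1$ \cite[Corollary 8.16]{Isa76}. By uniqueness, $U$ fixes $\chi_0$. As $H_\chi/K$ is cyclic, $\chi_0$ has an extension $\theta$ to $H_\chi$. Its extensions are then the distinct characters $\theta\mu$ with $\mu\in\irr(H_\chi/K)$, and $U$ permutes them through the abelian group $U/Y$.

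By hypothesis $U$ contains an element $b=(h,\sigma)$. Write $\theta^b=\theta\nu$ with $\nu\in\irr(H_\chi/K)$. Since $H/Y$ is abelian and $|H_\chi/K|$ is odd, we have $(\theta\mu)^b=\theta\nu\mu^2$. So $\theta\nu^{-1}$ is the only extension of $\chi_0$ fixed by $b$. The action of $U$ commutes with that of $b$, so all of $U$ fixes $\theta\nu^{-1}$.
\end{proof}

\section{The Sylow Normalizer}\label{sec:local}

\subsection{Further Notation}
For the rest of the paper, $S$ is as in Theorem \ref{thm:main}, $q=p^f$ and $A:=\aut(S)$. By \cite[Theorem 2.5.12]{GLS98} we have $A=\wt S\rtimes D$. Here $\wt S$ is the group of inner-diagonal automorphisms, $|\wt S:S|\leq2$, and $D$ is a cyclic group of field automorphisms of order $f$. In particular $A/S\cong\wt S/S\times D$ is abelian with cyclic $2'$-part.

For a Sylow $2$-subgroup $P$ of $S$, write
\[N:=\norm_S(P),\qquad \wt N:=\norm_{\wt S}(P),\qquad \Gamma:=\norm_A(P).\]
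Let $\delta\in\wt N$ generate $\wt N/N\cong\wt S/S$. By the theorems of Clifford and It\^o, $\irr_{2'}(N)=\irr(N/P')$.

We call $S$ \emph{special} if $S=\PSp_{2n}(q)$ with $q\equiv\pm3\pmod 8$. For $\tau\in\galh$, put
\[
\delta_\tau:=\begin{cases}\delta&\text{if $S$ is special and $\zeta_3^\tau\neq\zeta_3$,}\\ 1&\text{otherwise.}\end{cases}
\]
We will show that $\tau$ acts as $\delta_\tau$ on both $\irr_{2'}(N)$ and $\irr_{2'}(S)$.

\begin{theorem}[{\cite[Corollary of Theorems 1--3]{Kon05}}]\label{thm:kon}
If $S$ is not special, then $N=P$. If $S=\PSp_{2n}(q)$ is special, then $|N:P|=3^t$, where $t$ is the number of nonzero binary digits of $n$.
\end{theorem}

\subsection{The Local Extensions}

\begin{proposition}\label{prop:local}
We can choose $P$ so that the following hold.
\begin{enumerate}
\item $D$ normalizes $P$ and centralizes $\wt N/P'$. Thus $\Gamma/P'=\wt N/P'\times D$.
\item $\psi^\tau=\psi^{\delta_\tau}$ for all $\psi\in\irr_{2'}(N)$ and $\tau\in\galh$.
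\item Every $\delta$-invariant $\psi\in\irr_{2'}(N)$ has a rational-valued extension to $\wt N$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use that the Sylow $2$-subgroups of symmetric groups are generated by involutions.

\medskip

(a) Suppose that $S$ is not special. Let $\bG$ be the adjoint algebraic group of the type of $S$, with simply connected cover $\bG_{\mathrm{sc}}$, standard Frobenius map $F_p$, split maximal torus $\bT$, Weyl group $W$ and rank $r$. In all our types the longest element of $W$ is $-1$. Moreover, $W$ has a reflection subgroup of odd index that is a split extension of an elementary abelian $2$-group by a symmetric group. This is $W$ itself in types $\type B$ and $\type C$. In types $\type G_2$, $\type F_4$, $\type E_7$, $\type E_8$ it has type $2\type A_1$, $\type B_4$, $\type A_1+\type D_6$, $\type D_8$ and index $3$, $3$, $63$, $135$. So a Sylow $2$-subgroup $W_2$ of $W$ is generated by involutions.

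Consider the extended Weyl group $\langle n_\alpha(1)\rangle\leq\bG_{\mathrm{sc}}$, where $\alpha$ runs over the roots. It is fixed pointwise by $F_p$, and the canonical lift $v$ of the longest element is central in it (see \cite[Lemma 2.1]{SF22}). Its image $V$ in $\bG$ maps onto $W$, with kernel $V\cap\bT=\langle h_\alpha(-1)\rangle$.

Put $F_0:=F_p$ if $p\equiv1\pmod4$, and $F_0:=vF_p$ otherwise. By the Lang--Steinberg theorem, $F_0$ is conjugate to $F_p$ under an inner automorphism. With $F:=F_0^f$, we may therefore take $\wt S=\bG^F$, take $S$ to be the image of $\bG_{\mathrm{sc}}^F$, and take $D$ to be generated by $F_0$. Now $F_0$ fixes the extended Weyl group pointwise, so $V\leq S$. It acts on $\bT$ by $x\mapsto x^{p^*}$, where $p^*=\pm p\equiv1\pmod 4$. Put $q^*:=(p^*)^f$.

Let $\wt T$ be the Sylow $2$-subgroup of $\bT^F=\{x\in\bT\mid x^{q^*-1}=1\}$, let $T:=\wt T\cap S$, and let $R$ be the preimage of $W_2$ in $V$. If $i$ is a primitive fourth root of unity in $\overline{\F}_p$, then $h_\alpha(i)\in T$. Hence $V\cap\bT$ lies in the group $T^2$ of squares. The degrees $d_1,\dots,d_r$ of $W$ are even and have product $|W|$, so
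\[|\wt S|_2=\prod_{j=1}^r\bigl((q^*)^{d_j}-1\bigr)_2=\prod_{j=1}^r(q^*-1)_2\,(d_j)_2=|\wt T|\,|W_2|.\]
Thus $\wt P:=\wt TR$ and $P:=TR$ are $D$-stable Sylow $2$-subgroups of $\wt S$ and $S$. By Theorem \ref{thm:kon}, $N=P$ and $\wt N=\wt P$.

The image of $v$ lies in $R$ and inverts $\bT$, so $T^2\leq P'$ and $\wt T^2\leq\wt P'$. The group $P$ is generated by $T$ and by lifts to $R$ of involutions of $W_2$, and all these generators have their squares in $T^2$. Hence $P/P'$ is elementary abelian, and in the same way so is $\wt P/\wt P'$. All linear characters of $P$ and $\wt P$ are therefore rational-valued, which gives (2) and (3). Finally, $F_0$ centralizes $R$, and for $x\in\wt T$ we have
\[x^{-1}F_0(x)=x^{p^*-1}\in\wt T^4\leq T^2\leq P'.\]
This gives (1).

\medskip

(b) Suppose that $S=\PSp_{2n}(q)$ is special, so $f$ is odd and $p\equiv\pm3\pmod8$. Then $\PGL_2(p)$ has a subgroup $\sym_4$ that meets $\PSL_2(p)$ in $\alt_4$. The preimage of $\alt_4$ in $\SL_2(p)$ is $Q\rtimes\langle c\rangle$, with $Q$ quaternion of order $8$ and $c$ of order $3$. Let $d\in\GL_2(p)$ lift a transposition of $\sym_4$, chosen so that $d$ inverts $c$. Then $\det d$ is a nonsquare in $\F_p$, and hence in $\F_q$.

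Write the natural module as an orthogonal sum of $n$ planes defined over $\F_p$, so that $\SL_2(p)\wr\sym_n\leq\Sp_{2n}(p)$, and let $D$ act on matrix entries. A Sylow $2$-subgroup $R$ of $\sym_n$ has $t$ orbits on the planes. The group $Q\wr R$ has order $8^n(n!)_2=|\Sp_{2n}(q)|_2$; let $P$ be its image in $S$. For $1\leq j\leq t$, let $c_j$ act as $c$ on the planes of the $j$th orbit and trivially on the others. Then $c_j$ centralizes $R$ and normalizes $Q\wr R$. By Theorem \ref{thm:kon}, $N$ is the image of $(Q\wr R)\langle c_1,\dots,c_t\rangle$. We may take $\delta$ to be the involution of $\wt S$ induced by the similitude $\mathrm{diag}(d,\dots,d)$. All these matrices have entries in $\F_p$, so $D$ centralizes $\wt N$. This gives (1).

The derived subgroup of $Q\wr R$ contains $-1$, and the quotient by it is $(Q/Q')^t\times R/R'$. Therefore
\[N/P'\cong\alt_4^t\times R/R'\quad\text{and}\quad\wt N/P'\hookrightarrow\sym_4^t\times R/R',\]
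where $\delta$ maps to a transposition in each factor $\sym_4$, and $R/R'$ is elementary abelian. Two irreducible characters of $\alt_4$ extend to $\sym_4$, whose characters are rational-valued. The other two have values in $\Q(\zeta_3)$, and are interchanged both by a transposition and by any $\tau$ that moves $\zeta_3$. This gives (2) and (3).
\end{proof}

We fix this choice of $P$ from now on.

\begin{corollary}\label{cor:local}
Every $\psi\in\irr_{2'}(N)$ has a stable extension in $\Gamma$.
\end{corollary}

\begin{proof}
We work in $\Gamma/P'=\wt N/P'\times D$. If $\delta$ moves $\psi$, then $\Gamma_\psi/P'=N/P'\times D$ and $\psi\times1_D$ is a stable extension. Otherwise let $\wt\psi$ be a rational-valued extension of $\psi$ to $\wt N$. Then $\wt\psi\times1_D$ is a rational-valued character of $\Gamma$, so it is fixed by all of $\Gamma\times\galh$.
\end{proof}

\section{Odd-Degree Characters and the Bijection}\label{sec:bij}

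\subsection{The Action of Galois Automorphisms}

\begin{theorem}[Schaeffer Fry, Schaeffer Fry--Taylor]\label{thm:fields}
Let $\chi\in\irr_{2'}(S)$. If $S$ is symplectic, then $\chi$ has values in $\Q(\zeta_p)$. Otherwise $\chi$ is rational-valued.
\end{theorem}

The second assertion is \cite[Proposition 8.1]{SF22}. The first is contained in \cite[Theorem B]{SFT23}, which applies because $\chi$ lies in a Lusztig series labelled by an element of order at most $2$ \cite[Proposition 4.5]{Mal08}. For $n=1$ it can be read from the character table of $\SL_2(q)$.

\begin{lemma}\label{lem:power}
Let $g=su$ be the Jordan decomposition of $g\in\Sp_{2n}(q)$, let $k$ be a positive integer prime to $p$, and let $x$ be a similitude with multiplier $k$. Then $su^k$ and $g^x$ are conjugate in $\Sp_{2n}(q)$.
\end{lemma}

\begin{proof}
We use Wall's classification \cite{Wal63} (see also \cite[Theorem 2.4]{dSP24}). On each of the eigenspaces of $s$ for $1$ and $-1$, put $e:=u-u^{-1}$. For even $j$, the form $\langle y,e^{j-1}z\rangle$ on $\ker e^j$ is symmetric. The class of $g$ in $\Sp_{2n}(q)$ is determined by its class in $\GL_{2n}(q)$ and the isometry types of these forms.

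Both $su^k$ and $g^x$ are conjugate to $g$ in $\GL_{2n}(q)$. Replacing $u$ by $u^k$ replaces $e$ by $ke$ plus higher powers of $e$, and so multiplies the $j$th form by $k^{j-1}$. Conjugating by $x$ multiplies it by $k^{\pm1}$, up to isometry. As $j$ is even, these factors differ by a square.
\end{proof}

\begin{proposition}\label{prop:galois}
We have $\chi^\tau=\chi^{\delta_\tau}$ for all $\chi\in\irr_{2'}(S)$ and $\tau\in\galh$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:fields} we may assume that $S$ is symplectic, and we view $\chi$ as a character of $\Sp_{2n}(q)$. Let $\tau$ act as $\sigma^m$ on the roots of unity of odd order, and choose a positive integer $k\equiv2^m\pmod p$. Since $\chi$ has values in $\Q(\zeta_p)$, the action of $\tau$ on $\chi$ is that of the automorphism which raises $p$-power roots of unity to the $k$th power and fixes the $p'$-roots of unity. Hence $\chi^\tau(g)=\chi(su^k)=\chi(g^x)$, in the notation of Lemma \ref{lem:power}. Now $x$ induces an outer automorphism of $S$ exactly when $k$ is a nonsquare in $\F_q$. This happens exactly when $m$ is odd and $q\equiv\pm3\pmod8$, and $m$ is odd exactly when $\tau$ moves $\zeta_3$.
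\end{proof}

\subsection{The Action of Group Automorphisms}

\begin{theorem}[{Malle--Sp\"ath \cite[Theorem 1]{MS16}}]\label{thm:mckay}
If $Y$ is a finite group and $R$ is a Sylow $2$-subgroup of $Y$, then $\kappa(Y)=\kappa(\norm_Y(R))$.
\end{theorem}

\begin{lemma}\label{lem:count}
Let $Y\lhd H$ be finite groups with $H/Y$ cyclic.
\begin{enumerate}
\item We have $\kappa(H)=|H:Y|\,\kappa(Y)$ if and only if $H$ fixes every member of $\irr_{2'}(Y)$.
\item If $|H:Y|=2$, then $\kappa(H)$ is twice the number of $H$-invariant members of $\irr_{2'}(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every member of $\irr_{2'}(H)$ lies over some $\theta\in\irr_{2'}(Y)$. As $H/Y$ is cyclic, exactly $|H_\theta:Y|$ irreducible characters of $H$ lie over $\theta$, each of degree $|H:H_\theta|\,\theta(1)$. So $\kappa(H)$ is the sum of the numbers $|H_\theta:Y|$, taken over representatives $\theta$ of the $H$-orbits of odd length on $\irr_{2'}(Y)$. Both statements follow.
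\end{proof}

\begin{proposition}\label{prop:bij}
There is a $\Gamma\times\galh$-equivariant bijection $\Omega\colon\irr_{2'}(S)\to\irr_{2'}(N)$.
\end{proposition}

\begin{proof}
If $S\leq Y\leq A$, then $\norm_Y(P)$ contains the normalizer in $Y$ of any Sylow $2$-subgroup of $Y$ containing $P$. Applying Theorem \ref{thm:mckay} to $Y$ and to $\norm_Y(P)$ gives $\kappa(Y)=\kappa(\norm_Y(P))$. In particular,
\[\kappa(S)=\kappa(N),\qquad\kappa(SD)=\kappa(ND),\qquad\kappa(\wt S)=\kappa(\wt N).\]
By Proposition \ref{prop:local}(1), $D$ fixes every member of $\irr_{2'}(N)$. By the first two equalities and Lemma \ref{lem:count}(1), it then fixes every member of $\irr_{2'}(S)$. By the third equality and Lemma \ref{lem:count}(2), $\delta$ has equally many fixed points on the two sets. Since $\delta^2$ acts trivially, there is a bijection $\Omega$ commuting with $\delta$. It is equivariant for $\Gamma=N\langle\delta\rangle D$, and it is equivariant for $\galh$ by Propositions \ref{prop:local}(2) and \ref{prop:galois}.
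\end{proof}

\section{The Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X$ be the universal covering group of $S$, and let $P_X$ be the Sylow $2$-subgroup of $X$ that maps onto $P$. Then $M:=\norm_X(P_X)$ is the preimage of $N$, so it is proper in $X$. Identifying $\aut(X)$ with $A$, we have $\aut(X)_{P_X}=\Gamma$. Conjugation on $X$ defines a surjection $\pi\colon X\rtimes\Gamma\to A$ with kernel $C=\cen_{X\rtimes\Gamma}(X)$, and $\pi$ maps $M\rtimes\Gamma$ onto $\Gamma$.

Write $\zen(X)=Z_2\times Z$, where $Z_2$ is a $2$-group and $|Z|$ is odd. By \cite[Section 6.1]{GLS98}, $Z=1$ unless $S=\PSL_2(9)$, in which case $|Z|=3$. The transfer $X\to P_X/P_X'$ is trivial because $X$ is perfect, and it sends $z\in Z_2$ to $z^{|X:P_X|}P_X'$. Hence $Z_2\leq P_X'$. An odd-degree character of $X$ or $M$ has a linear constituent on $P_X$, so the members of $\irr_{2'}(X)$ and $\irr_{2'}(M)$ are trivial on $Z_2$.

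\medskip

(1) Consider first the odd-degree characters that are trivial on $Z$. These are the members of $\irr_{2'}(S)$ and $\irr_{2'}(N)$, and we match them by Proposition \ref{prop:bij}. Let $\chi\in\irr_{2'}(S)$. Since $\chi^\sigma=\chi^{\delta_\sigma}$, Lemma \ref{lem:global} gives a stable extension of $\chi$ in $A$. Corollary \ref{cor:local} gives a stable extension of $\Omega(\chi)$ in $\Gamma$. Their inflations along $\pi$ are stable extensions in $X\rtimes\Gamma$ and $M\rtimes\Gamma$, and both are trivial on $C$. So \eqref{eq:triples} holds by Lemma \ref{lem:criterion}. This proves the theorem for $S\neq\PSL_2(9)$.

\medskip

(2) It remains to treat $S=\PSL_2(9)$ and the characters that are nontrivial on $Z$. Here $P$ and $\wt N$ are dihedral of orders $8$ and $16$, the group $D=\langle\varphi\rangle$ has order $2$, and $M=P_X\times Z$. Fix $1\neq\omega\in\irr(Z)$. The odd-degree characters of $M$ over $\omega$ are the four characters $\lambda\times\omega$ with $\lambda\in\irr(P/P')$. Both $\varphi$ and $\sigma$ fix each $\lambda$, and $\delta$ fixes exactly two of them.

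We take the following from \cite{Atlas}. The odd-degree characters of $X$ over $\omega$ have degrees $3,3,9,15$ and values in $\Q(\zeta_3,\sqrt5)$. On an element of order $5$, the two of degree $3$ take the values $(1+\sqrt5)/2$ and $(1-\sqrt5)/2$. Both $\delta$ and $\varphi$ invert $Z$. The two classes of elements of order $5$ are fixed by $\delta$ and interchanged by $\varphi$.

Thus $\Gamma\times\galh$ acts on both sides through an elementary abelian group of order $8$ with generators $\delta$, $\varphi$, $\sigma$. The stabilizer of $\omega$ in this group is $\langle\varphi\sigma,\delta\varphi\rangle$. On either side, $\varphi\sigma$ fixes all four characters over $\omega$, and $\delta\varphi$ fixes exactly two. So these two sets of four can be matched equivariantly for the stabilizer of $\omega$. Transporting the matching to $\omega^{-1}$ completes $\Omega$ to an equivariant bijection $\irr_{2'}(X)\to\irr_{2'}(M)$.

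Let $\Omega(\chi)=\psi=\lambda\times\omega$. Since $\Gamma$ is a $2$-group, $\chi$ has a unique extension $\wh\chi$ to $X\rtimes\Gamma_\chi$ with trivial determinant \cite[Corollary 8.16]{Isa76}, and $\wh\chi$ is stable by uniqueness. Since $\Gamma_\psi$ fixes $\omega$, we have $M\rtimes\Gamma_\psi=(P_X\rtimes\Gamma_\psi)\times Z$. Let $\wh\lambda$ be a stable extension of $\lambda$ in $\Gamma$ (Corollary \ref{cor:local}), and put $\wh\psi:=(\wh\lambda\circ\pi)\times\omega$. Whatever fixes $\psi$ fixes both $\lambda$ and $\omega$, so $\wh\psi$ is stable.

Finally, $C$ is the direct product of $Z$ and a $2$-group. Both extensions lie over $\omega$ on $Z$, and both are trivial on the $2$-group. For $\wh\psi$ this holds because $\pi(C)=1$. For $\wh\chi$ it holds because a scalar matrix of odd size, $2$-power order and determinant $1$ is the identity. Lemma \ref{lem:criterion} now gives \eqref{eq:triples}. As $\omega\neq1$ was arbitrary, the proof is complete.
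\end{proof}

\end{document}
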